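\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.95cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\di}{\mathrm{d}}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\tw}{\tilde{w}}
\newcommand{\tv}{\tilde{v}}
\newcommand{\nm}[1]{\big\|\,#1\,\big\|}

\begin{document}
\title{\bf\Large Two dimensional wave--Klein-Gordon equations\\ with a below-critical nonlinearity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Dong and Wyatt on global existence and decay for two wave--Klein-Gordon systems in two spatial dimensions. Global existence follows from one bootstrap assumption, on the Klein-Gordon field alone and at a single order of regularity. No ghost weight, conformal energy or sharp pointwise bound is needed to close it. The sharp decay rates are obtained afterwards by comparison with an explicit supersolution. The argument also lowers the regularity required for the first system and removes a loss of decay for the second.
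\end{abstract}

\section{Introduction}

This paper concerns two systems in $\RR^{1+2}$ that couple a wave to a Klein-Gordon field. With $-\Box:=\del_t^2-\del_1^2-\del_2^2$, Model I is
\begin{equation}\label{eq:I}
-\Box w=v^2,\qquad -\Box v+v=P^{\alpha\beta}\del_\alpha w\,\del_\beta w,
\end{equation}
and Model II is
\begin{equation}\label{eq:II}
-\Box \tw=P^\alpha\del_\alpha(\tv^2),\qquad -\Box \tv+\tv=\tw^2 .
\end{equation}
The constants $P^{\alpha\beta}$ and $P^\alpha$ are arbitrary. On linear solutions of Model I, the $L^2(\RR^2)$ norm of the wave source decays like $t^{-1}$, and that of the Klein-Gordon source only like $t^{-1/2}$. Dong and Wyatt \cite{DW} call these rates critical and below-critical. They proved that small compactly supported data nevertheless lead to global decaying solutions of both models. Our purpose is to reach their conclusions by a simpler route.

\subsection{Previous Work}

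\paragraph{Uncoupled equations.}
Our tools are classical. Energy estimates on hyperboloids and integration along rays go back to Klainerman \cite{Kl}; see also \cite{Ho}. The removal of quadratic terms by a normal form is due to Shatah \cite{Sh}. The extra decay of second derivatives of a wave was exploited by Klainerman and Sideris \cite{KS}. Positivity of the fundamental solution underlies the pointwise methods of John \cite{Jo} and Glassey \cite{Gl}.

\paragraph{Coupled equations.}
LeFloch and Ma \cite{LM} developed the hyperboloidal method for coupled systems. Ma \cite{Ma} treated \eqref{eq:I} when $P^{\alpha\beta}$ is a null form. The practice of trading decay near the light cone for decay in hyperboloidal time comes from that paper. Sources in divergence form, as in \eqref{eq:II}, were handled by Katayama \cite{Ka} and by Duan and Ma \cite{DM}, and we use their decomposition in Section \ref{sec:II}. Multipliers of scaling type, related to the one behind Proposition \ref{prop:normal}, appear on hyperboloids in \cite{LOT,LiMa}.

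The only earlier proof known to us for general $P^{\alpha\beta}$ is that of \cite{DW}. It applies a normal form below the top order. At the top order it balances a growing Klein-Gordon energy against a wave energy with a ghost weight in the style of Alinhac \cite{Al}. This balance requires the sharp decay of $\del w$ inside the bootstrap, which is derived from an $L^\infty$--$L^\infty$ estimate of \cite{Ma} and a conformal energy estimate. Model II is treated there by a second bootstrap with two successive normal forms. We keep the first change of unknown from \cite{DW}, but quote no estimate from any of these papers. Only the classical local theory, the planar Sobolev inequalities and the fundamental solution of $\Box$ are taken as known.

\subsection{Main Statements and Difficulties}

Fix $t_0\geq2$ and write $r=|x|$. Data are posed at $t=t_0$ and supported in $\{r\leq t_0-1\}$. The normalisation in \cite{DW} is $t_0=2$, and any compact support is covered by a translation in time. Solutions then vanish outside
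\[
\Kcal:=\{(t,x):\ t\geq t_0,\ r\leq t-1\}.
\]
All constants may depend on $t_0$ and on the coefficients of the system.

\begin{theorem}\label{thm1}
Let $N\geq8$ be an integer. There are $\eps_0,C>0$ with the following property. If $0<\eps<\eps_0$ and the data $(w,\del_tw,v,\del_tv)(t_0)=(w_0,w_1,v_0,v_1)$ are supported in $\{r\le t_0-1\}$ and satisfy
\begin{equation}\label{eq:data}
\|w_0\|_{H^{N+1}}+\|w_1\|_{H^N}+\|v_0\|_{H^{N+1}}+\|v_1\|_{H^N}\leq\eps,
\end{equation}
then \eqref{eq:I} has a global solution, and in $\Kcal$
\[
|w|\leq C\eps\, t^{-1/2}(t-r)^{1/2},\qquad
|\del w|\leq C\eps\, t^{-1/2}(t-r)^{-1/2},\qquad
|v|+|\del v|\leq C\eps\, t^{-1}.
\]
\end{theorem}

This is \cite[Theorem 1.1]{DW}, where $N\geq10$ is assumed. To describe the difficulty, set
\[
s:=\sqrt{t^2-r^2},\qquad z:=s/t,\qquad F:=P^{\alpha\beta}\del_\alpha w\,\del_\beta w .
\]
The unknown $V=v-F$ solves a Klein-Gordon equation whose source consists of null forms and cubic terms. Two obstacles remain. The null forms contain second derivatives of $w$, which looks like a loss of regularity. Also, the $L^2$ norm of $F$ on a hyperboloid is in general no better than bounded. Even a logarithmic loss in the estimates for $\del w$ therefore spoils the passage from $V$ back to $v$.

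\paragraph{Novelties in the Proof.}
The simplification rests on three observations.
\begin{enumerate}
\item \emph{The normal form can be used at every order.} Since $v^2$ contains no derivatives, $\del w$ solves a wave equation with source $\del(v^2)$ and is as regular as $v$, just like $\tw$ in Model II. We estimate it with the unit normal to the hyperboloids as multiplier. That energy controls a null form directly by Cauchy--Schwarz, and the source of $V$ becomes integrable even at the top order.

\item \emph{A slightly weaker norm of $v$ suffices.} We bootstrap $z^{1/4}v$ in place of $v$. The product $v^2$ has this weight to spare, while $z^{1/4}F$ decays in $L^2$ by a power of $s$. Logarithmic losses are then harmless, so sharp decay plays no part in the existence proof.

\item \emph{Sharp decay follows from a supersolution.} Comparison with $2z-z^{3/2}$ bounds $w$, and one integration along rays bounds $\del w$.
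\end{enumerate}

The same estimates apply to Model II.

\begin{theorem}\label{thm2}
Let $N\geq 8$ be an integer. There are $\eps_0,C>0$ such that, for $0<\eps<\eps_0$ and data $(\tw_0,\tw_1,\tv_0,\tv_1)$ supported in $\{r\le t_0-1\}$ and satisfying \eqref{eq:data}, the system \eqref{eq:II} has a global solution, and in $\Kcal$
\[
|\tw|+|\del\tw|\leq C\eps\, t^{-1/2}(t-r)^{-1/2},\qquad |\tv|+|\del\tv|\leq C\eps\, t^{-1}.
\]
\end{theorem}

This contains \cite[Theorem 1.2]{DW}, where the bound on $\tw$ has an additional factor $(t-r)^{\delta'}$.

\paragraph{Outline.}
Section \ref{sec:prelim} fixes notation and records the algebra of null forms and the local theory. Section \ref{sec:tools} proves the linear estimates. Theorem \ref{thm1} is proved in Section \ref{sec:I} and Theorem \ref{thm2} in Section \ref{sec:II}.

\section{Preliminaries}\label{sec:prelim}

Indices are raised and lowered with $\eta=\mathrm{diag}(-1,1,1)$. Greek indices run over $0,1,2$ and Roman ones over $1,2$. We use the vector fields
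\[
L_a:=x_a\del_t+t\del_a,\qquad \Omega:=x_1\del_2-x_2\del_1,\qquad L_0:=t\del_t+x^a\del_a .
\]
Let $\Hcal_s:=\{t=\sqrt{s^2+r^2}\}$ and $s_0:=t_0$. In $\Kcal$ we have $t\leq t(t-r)\leq s^2\leq 2t(t-r)$, and hence
\begin{equation}\label{eq:z}
s^{-1}\leq z\leq1 .
\end{equation}
In particular, the part of $\Kcal$ where $s\leq s_0$ lies in the compact set $\Kcal_0:=\Kcal\cap\{t\leq t_0^2\}$.

Write points of $\{t>r\}$ as $s\omega$, with $\omega$ in the hyperbolic plane $\HH=\Hcal_1$. Then $\eta=-\di s^2+s^2g_\HH$ and $L_0=s\del_s$, where $\del_s$ is taken at fixed $\omega$. The function $z$ depends only on $\omega$. The gradient, Laplacian and area form of $\HH$ satisfy
\begin{equation}\label{eq:H}
|\nabla\phi|^2=(L_1\phi)^2+(L_2\phi)^2-(\Omega\phi)^2,\qquad
\Delta_\HH=L_1^2+L_2^2-\Omega^2,\qquad s^2\,\di\mu=z\,\di x\ \text{ on }\Hcal_s,
\end{equation}
and the wave operator takes the form
\begin{equation}\label{eq:box}
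-s^2\Box=L_0^2+L_0-\Delta_\HH .
\end{equation}
We denote by $|D\phi|$ the length of $\di\phi$ in the Riemannian metric $\di s^2+s^2g_\HH=\eta+2\,\di s^2$, so that
\[
|D\phi|^2=s^{-2}\big((L_0\phi)^2+|\nabla\phi|^2\big).
\]

\paragraph{Notation.}
Let $Z^I$ denote a product of $|I|$ fields from $\{\del_0,\del_1,\del_2,L_1,L_2,\Omega\}$. These commute with $\Box$. Set
\[
|\phi|_k:=\sum_{|I|\leq k}|Z^I\phi|,\qquad |D\phi|_k:=\sum_{|I|\leq k}|DZ^I\phi|,\qquad
\|\phi\|^2=\|\phi\|_{\Hcal_s}^2:=\int_{\RR^2}\phi\big(\sqrt{s^2+r^2},x\big)^2\,\di x .
\]
For vectors, such as $\del\phi=(\del_\alpha\phi)$, we sum over components. Each $[Z,\del_\alpha]$ is a constant combination of the $\del_\beta$. Hence $Z^I\del_\alpha$ is a constant combination of the $\del_\beta Z^J$ with $|J|\le|I|$, and conversely, so $|\del\phi|_k$ is comparable to $\sum_{|I|\leq k}|\del Z^I\phi|$. The Leibniz rule gives
\begin{equation}\label{eq:leibniz}
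|fg|_5\lesssim|f|_2|g|_5+|f|_5|g|_2,\qquad |f\,\del f|_5\lesssim|f|_3\big(|f|_5+|\del f|_5\big).
\end{equation}

\subsection{Null structure}

Let $Q_0(f,g):=\del^\alpha f\,\del_\alpha g$.

\begin{lemma}
The following inequalities hold in $\Kcal$:
\begin{gather}
z|\del\phi|\lesssim|D\phi|\leq s^{-1}\big(|L_0\phi|+|\phi|_1\big),\label{eq:D}\\
|Q_0(f,g)|_5\lesssim|Df|_2|Dg|_5+|Df|_5|Dg|_2,\label{eq:null}\\
s\,|D\del\phi|_2\lesssim|\del\phi|_3+t\,|\Box\phi|_2.\label{eq:hess}
\end{gather}
\end{lemma}

\begin{proof}
In the metric $\eta+2\,\di s^2$, the vector $\del_\alpha$ has squared length $\eta_{\alpha\alpha}+2(\del_\alpha s)^2\leq3z^{-2}$. Together with \eqref{eq:H} this gives \eqref{eq:D}.

Next, $Q_0(f,g)=-\del_sf\,\del_sg+s^{-2}\langle\nabla f,\nabla g\rangle$, so $|Q_0(f,g)|\leq|Df||Dg|$. The fields $Z$ are Killing, so $ZQ_0(f,g)=Q_0(Zf,g)+Q_0(f,Zg)$, and \eqref{eq:null} follows.

Finally, we have the identity
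\[
L_0\del_\alpha\phi=(x_\beta\del_\alpha-x_\alpha\del_\beta)\del^\beta\phi+x_\alpha\Box\phi ,
\]
in which each field in parentheses is $0$, $\pm L_a$ or $\pm\Omega$. Applying it to $Z^J\phi$ with $|J|\leq2$ and using \eqref{eq:D} gives \eqref{eq:hess}.
\end{proof}

\subsection{Local theory}

Consider a system $-\Box u^i+m_i^2u^i=G^i(u,\del u)$, with $G$ smooth and $G(0)=0$. Take data of size at most $\eps$ in $H^{N+1}\times H^N$, $N\geq 8$, supported in $\{r\leq t_0-1\}$. We use the following classical facts; see for example \cite[Chapter 6]{Ra}. There is a unique maximal solution. It belongs to $C^j_tH^{N+1-j}_x$ for $0\le j\le N+1$, hence to $C^7$, and it is supported in $\Kcal$. It is global if $(u,\del u)$ stays bounded on bounded time intervals. For small $\eps$ it exists on $[t_0,t_0^2]$, where its norms are $O(\eps)$, so that
\begin{equation}\label{eq:init}
|u|_7\lesssim\eps\quad\text{in }\Kcal_0 .
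\end{equation}
The next lemma spares us a separate local theory on hyperboloids.

\begin{lemma}\label{lem:trunc}
If the first and second derivatives of $G$ are bounded, then the solution is global.
\end{lemma}

\begin{proof}
Let $y=(u,\del u)$. Then $\|G(y)\|_{H^1}\lesssim\|y\|_{H^1}$. The planar inequality $\|f\|_{L^4}^2\lesssim\|f\|_{L^2}\|f\|_{H^1}$ gives $\|G(y)\|_{H^2}\lesssim(1+\|y\|_{H^1})\|y\|_{H^2}$. On a bounded time interval, the flat energy inequality and Gr\"onwall's lemma therefore bound first $\|y\|_{H^1}$, then $\|y\|_{H^2}$, and thus $\|y\|_{L^\infty}$.
\end{proof}

\section{Auxiliary tools}\label{sec:tools}

In this section $\phi$ is defined for $t\geq t_0$ and supported in $\Kcal$, and norms are taken on $\Hcal_s$ with $s\geq s_0$.

\subsection{Energy estimates}

In the next two propositions $\phi$ is $C^1$ and $f$ is continuous. By mollification it is enough to carry out the computations for smooth $\phi$.

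\begin{proposition}[Multiplier $\del_t$]\label{prop:energy}
If $-\Box\phi+m^2\phi=f$ with $m\in\{0,1\}$, then
\[
\|z\,\del\phi\|+m\|\phi\|\lesssim\sup_{\Kcal_0}|\phi|_1+\int_{s_0}^s\|f\|_{\Hcal_\tau}\,\di\tau .
\]
\end{proposition}

\begin{proof}
Let $E(s):=\|z\del_t\phi\|^2+\sum_a\|t^{-1}L_a\phi\|^2+m^2\|\phi\|^2$. Multiply the equation by $\del_t\phi$ and integrate between two hyperboloids, where $\di t\,\di x=z\,\di s\,\di x$. This gives
\[
\tfrac12E'(s)=\int_{\Hcal_s}f\,z\del_t\phi\,\di x\leq\|f\|\,E^{1/2}.
\]
Integrate in $s$ and use $\del_a=t^{-1}L_a-(x_a/t)\del_t$.
\end{proof}

\begin{proposition}[Multiplier $\del_s$]\label{prop:normal}
If $-\Box\phi=f$, then
\[
\|z^{1/2}D\phi\|\lesssim\sup_{\Kcal_0}|\phi|_1+\int_{s_0}^s\|z^{1/2}f\|_{\Hcal_\tau}\,\di\tau .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:H}, $e(s):=\|z^{1/2}D\phi\|^2=\int_\HH\big((L_0\phi)^2+|\nabla\phi|^2\big)\di\mu$. An integration by parts on $\HH$ and \eqref{eq:box} give
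\[
\tfrac12e'(s)=\int_\HH\del_s\phi\,\big(L_0^2\phi-\Delta_\HH\phi\big)\,\di\mu
=\int_\HH\del_s\phi\,\big(s^2f-s\del_s\phi\big)\,\di\mu
\leq\int_{\Hcal_s}z f\,\del_s\phi\,\di x\leq\|z^{1/2}f\|\,e^{1/2}.
\]
Integrate in $s$.
\end{proof}

\subsection{Pointwise estimates}

\begin{lemma}[Sobolev estimate]\label{lem:sob}
For $p\in\RR$ and $\phi\in C^5$, we have $|\phi|_3\lesssim s^{-1}z^{1-p}\nm{z^p|\phi|_5}$ on $\Hcal_s$.
\end{lemma}

\begin{proof}
Parametrise $\Hcal_s$ by $x$ and let $\bar\del_a$ be the coordinate derivatives. Then $t\bar\del_a=L_a$ and $t^2\bar\del_a\bar\del_b=L_aL_b-(x_a/t)L_b$. Fix $(t_*,x_*)\in\Hcal_s$. Since $t$ is $1$-Lipschitz in $x$, both $t$ and $z$ are comparable to their values at $x_*$ on the disc $|x-x_*|\leq t_*/2$. The embedding $H^2\subset L^\infty$, rescaled to this disc, gives $t z^p|Z^I\phi|\lesssim\nm{z^p|Z^I\phi|_2}$ at $x_*$. Sum over $|I|\leq3$ and use $t=s/z$.
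\end{proof}

The next estimate is used only after global existence is known. For sources of size $t^{-2}=s^{-2}z^2$, bounds of this kind were obtained by other methods in \cite{Ma,DW}.

\begin{proposition}\label{prop:sharp}
Let $\phi\in C^4$ satisfy $|\Box\phi|_2\leq As^{-2}z^{3/2}$ in $\Kcal$ and $|\phi|_3\leq A$ in $\Kcal_0$. Then
\[
|\phi|\lesssim Az,\qquad|\del\phi|\lesssim As^{-1}\qquad\text{in }\Kcal .
\]
\end{proposition}

\begin{proof}
Let $\chi(t)$ be smooth, equal to $0$ near $t_0$ and to $1$ for $t\geq t_0+1$. Replacing $\phi$ by $\chi\phi$ changes $\phi$ only in $\Kcal_0$ and preserves the hypotheses up to a constant. We may therefore assume that $\phi$ extends by zero to $t\leq t_0$.

\emph{The supersolution.} The function $c=1/z$ is the hyperbolic cosine of the distance to the origin of $\HH$. Thus $\Delta_\HH c=2c$ and $|\nabla c|^2=c^2-1$, which gives
\[
\Delta_\HH z^p=p(p-1)z^p-p(p+1)z^{p+2}.
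\]
Let $B:=2z-z^{3/2}$. Since $L_0B=0$ and $z\leq1$, \eqref{eq:box} shows that in $\{t>r\}$
\[
b:=-\Box B=s^{-2}\big(\tfrac34z^{3/2}+4z^3-\tfrac{15}4z^{7/2}\big)\geq\tfrac34s^{-2}z^{3/2}.
\]
Extend $B$ and $b$ by zero to $\RR^{1+2}$. Both are locally integrable. For a test function $\zeta$ and $\sigma>0$, Green's formula gives
\[
\int_{\{t>\sqrt{\sigma^2+r^2}\}}\big(B\,\Box\zeta+b\,\zeta\big)\,\di t\,\di x=\int_{\Hcal_\sigma}B\;t^{-1}L_0\zeta\,\di x=O(\sigma),
\]
because $0\leq B\leq2\sigma/r$ on $\Hcal_\sigma$. Letting $\sigma\to0$, we see that $-\Box B=b$ as distributions on $\RR^{1+2}$.

\emph{Comparison.} The forward fundamental solution of $-\Box$ is $R=(2\pi s)^{-1}\mathbf 1_{\{t>r\}}\geq0$. Every distribution $u$ supported in $\{t\geq r\}$ satisfies $u=R*(-\Box u)$. Hence, for $|I|\leq2$,
\begin{equation}\label{eq:comp}
|Z^I\phi|\leq R*|Z^I\Box\phi|\lesssim A\,R*b=AB\leq2Az .
\end{equation}

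\emph{Integration along rays.} By \eqref{eq:box}, \eqref{eq:H} and \eqref{eq:comp},
\[
|\del_s(sL_0\phi)|=|\Delta_\HH\phi-s^2\Box\phi|\lesssim Az .
\]
Along a ray from the origin, $z$ is constant and $\phi$ vanishes for small $s$. Integrating gives $|L_0\phi|\lesssim Az$. Now \eqref{eq:D} and \eqref{eq:comp} yield $z|\del\phi|\lesssim Az/s$.
\end{proof}

\section{Global Existence}\label{sec:I}

We may take $P^{\alpha\beta}$ symmetric. Write
\[
\psi_\alpha:=\del_\alpha w,\qquad F:=P^{\alpha\beta}\psi_\alpha\psi_\beta,\qquad V:=v-F .
\]

\subsection{The bootstrap and a preliminary estimate}

Choose $\theta\in C_c^\infty(\RR)$ with $\theta(y)=y$ for $|y|\leq1$. On the right-hand sides of \eqref{eq:I}, replace $v$ by $\theta(v)$ and $\psi_\alpha$ by $\theta(\psi_\alpha)$. By Lemma \ref{lem:trunc} the truncated system has a global solution $(w,v)$, which satisfies \eqref{eq:init}. We shall see that $|v|$ and $|\psi|$ stay below $1$, so the truncation never acts.

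The function
\[
M(s):=\nm{z^{1/4}|v|_5}+\nm{z|\del v|_5}
\]
is continuous, and $M(s_0)\lesssim\eps$. Our only bootstrap assumption is
\begin{equation}\label{eq:BA}
M(s)\leq\eps^{1/2}\qquad\text{for }s_0\leq s\leq s_1 .
\end{equation}
The estimates in this and the next two subsections hold for $s\in[s_0,s_1]$, with constants independent of $s_1$ and $\eps$. Lemma \ref{lem:sob} gives
\begin{equation}\label{eq:v}
|v|_3\lesssim\eps^{1/2}s^{-1}z^{3/4}.
\end{equation}
For small $\eps$ we thus have $|v|<1$, so $-\Box w=v^2$ and $-\Box\psi=\del(v^2)$.

\subsection{Wave component}

\begin{lemma}\label{lem:wave}
Under \eqref{eq:BA},
\begin{align}
\nm{z^{1/2}|\Box\psi|_5}&\lesssim\eps s^{-1},& |\Box\psi|_2&\lesssim\eps s^{-2}z,\label{eq:w1}\\
\nm{z|\psi|_5}+\nm{z^{1/2}|D\psi|_5}&\lesssim\eps\log s,& s|\psi|_3+s^2|D\psi|_2&\lesssim\eps\log s.\label{eq:w2}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:leibniz} and \eqref{eq:v},
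\[
|v^2|_5+z^{1/2}|\del(v^2)|_5\lesssim\eps^{1/2}s^{-1}\big(z^{3/4}|v|_5+z^{5/4}|\del v|_5\big),\qquad |v^2|_3\lesssim\eps s^{-2}z^{3/2}.
\]
By \eqref{eq:BA}, the first expression has norm $O(\eps s^{-1})$. This proves \eqref{eq:w1}. Now apply Proposition \ref{prop:energy} to $Z^Iw$ and Proposition \ref{prop:normal} to $Z^I\psi$, for $|I|\leq5$. The initial terms are $O(\eps)$ by \eqref{eq:init}, so we obtain the $L^2$ bounds in \eqref{eq:w2}. Lemma \ref{lem:sob} then gives $|\psi|_3\lesssim\eps s^{-1}\log s$. Finally, by \eqref{eq:hess},
\[
s|D\psi|_2\lesssim|\psi|_3+t|v^2|_2\lesssim\eps s^{-1}\log s.\qedhere
\]
\end{proof}

\subsection{Klein-Gordon component}

\begin{lemma}\label{lem:KG}
Under \eqref{eq:BA}, we have $\nm{|V|_5}+\nm{z|\del V|_5}\lesssim\eps$ and $M(s)\lesssim\eps$.
\end{lemma}

\begin{proof}
By \eqref{eq:w2} we have $|\psi|<1$ for small $\eps$. Hence $-\Box v+v=F$, and
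\[
-\Box V+V=\Box F=2P^{\alpha\beta}\big(Q_0(\psi_\alpha,\psi_\beta)+\psi_\alpha\Box\psi_\beta\big).
\]
Using \eqref{eq:null}, \eqref{eq:leibniz} and $1\leq s^{1/2}z^{1/2}$ from \eqref{eq:z}, we find
\[
|\Box F|_5\lesssim s^{1/2}|D\psi|_2\cdot z^{1/2}|D\psi|_5+s^{1/2}|\psi|_2\cdot z^{1/2}|\Box\psi|_5+z^{-1}|\Box\psi|_2\cdot z|\psi|_5 .
\]
In each product, Lemma \ref{lem:wave} bounds the first factor in $L^\infty$ and the second in $L^2$. The result is
\[
\nm{|\Box F|_5}\lesssim\eps^2s^{-3/2}\log^2s,
\]
which is integrable. Also $|V|_6\lesssim\eps$ in $\Kcal_0$ by \eqref{eq:init}. Proposition \ref{prop:energy}, applied to $Z^IV$ for $|I|\leq5$, proves the first claim.

To return to $v=V+F$, use \eqref{eq:z}, \eqref{eq:leibniz} and \eqref{eq:D} to write
\[
z^{1/4}|F|_5\lesssim s^{3/4}|\psi|_2\cdot z|\psi|_5,\qquad
z|\del F|_5\lesssim s^{1/2}|\psi|_3\cdot\big(z|\psi|_5+z^{1/2}|D\psi|_5\big).
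\]
By \eqref{eq:w2}, both have norm $O(\eps^2s^{-1/4}\log^2s)$. Thus $M(s)\lesssim\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
For small $\eps$, Lemma \ref{lem:KG} improves \eqref{eq:BA} to $M\leq\frac12\eps^{1/2}$. By continuity, \eqref{eq:BA} holds for every $s_1$. The truncation therefore never acts, and $(w,v)$ is a global solution of \eqref{eq:I}.

By \eqref{eq:v} and \eqref{eq:init}, we have $|v^2|_3\lesssim\eps s^{-2}z^{3/2}$ throughout $\Kcal$. Proposition \ref{prop:sharp}, applied to $w$ and to each $\del_\alpha w$, gives
\begin{equation}\label{eq:final}
|w|\lesssim\eps z,\qquad|\del w|+|\del\del w|\lesssim\eps s^{-1}.
\end{equation}
Since $s^2$ is comparable to $t(t-r)$, these contain the stated bounds on $w$ and $\del w$. They also give $|F|+|\del F|\lesssim\eps^2s^{-2}\leq\eps^2t^{-1}$. Lemmas \ref{lem:sob} and \ref{lem:KG}, with \eqref{eq:init} for $s\le s_0$, give $|V|_3\lesssim\eps t^{-1}$. Hence $|v|+|\del v|\lesssim\eps t^{-1}$.
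\end{proof}

\section{Model II}\label{sec:II}

\subsection{Decomposition}

Following \cite{Ka,DM}, consider the system
\begin{equation}\label{eq:aux}
-\Box w=v^2,\qquad \Box h=0,\qquad-\Box v+v=\psi^2,\qquad\text{where now }\ \psi:=h+P^\alpha\del_\alpha w .
\end{equation}
We take data $(0,0)$ for $w$, $(\tw_0,\tw_1-P^0\tv_0^2)$ for $h$, and $(\tv_0,\tv_1)$ for $v$. These are $O(\eps)$ in $H^{N+1}\times H^N$. Since $\del_t^2w(t_0)=\tv_0^2$, the pair $(\tw,\tv):=(\psi,v)$ solves \eqref{eq:II} with the prescribed data. The only new term is the free wave $h$, for which we recall the classical decay estimate.

\begin{lemma}\label{lem:free}
If $\phi\in C^2$ is supported in $\Kcal$, $\Box\phi=0$, and $|\phi|_1\leq A$ in $\Kcal_0$, then $|\phi|\lesssim As^{-1}$ in $\Kcal$.
\end{lemma}

\begin{proof}
With $\chi$ and $R$ as in the proof of Proposition \ref{prop:sharp}, we have $|\Box(\chi\phi)|\lesssim A\mathbf 1_{\Kcal_0}$. Hence $|\chi\phi|\lesssim A\,R*\mathbf 1_{\Kcal_0}$. As $R$ is locally integrable, this suffices for $t\leq2t_0^2$. For larger $t$ and $(t',x')\in\Kcal_0$,
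\[
R(t-t',x-x')\lesssim t^{-1/2}q^{-1/2}\mathbf 1_{\{q>0\}},\qquad q:=t-t'-|x-x'|=t-r+O(1).
\]
Since $t-r\geq1$, integrating first in $t'$ and then in $x'$ gives $R*\mathbf 1_{\Kcal_0}\lesssim t^{-1/2}(t-r)^{-1/2}\lesssim s^{-1}$.
\end{proof}

\subsection{Global existence and decay}

\begin{proof}[Proof of Theorem \ref{thm2}]
Truncate the sources in \eqref{eq:aux} to $\theta(v)^2$ and $\theta(\psi)^2$. By Lemma \ref{lem:trunc} there is a global solution $(w,h,v)$, and it satisfies \eqref{eq:init}.

Apply Lemma \ref{lem:free} to the free waves $Z^Ih$ with $|I|\leq5$ and $L_0Z^Ih$ with $|I|\leq2$. Together with \eqref{eq:D}, this gives
\[
s|h|_5+s^2|Dh|_2\lesssim\eps,\qquad\text{and hence}\qquad
\nm{z|h|_5}^2\lesssim\eps^2\int_0^{s^2}\frac{r\,\di r}{s^2+r^2}\lesssim\eps^2\log s .
\]
Proposition \ref{prop:normal} gives $\nm{z^{1/2}|Dh|_5}\lesssim\eps$. Thus \eqref{eq:w1} and \eqref{eq:w2} hold with $h$ in place of $\psi$.

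Now assume \eqref{eq:BA}. Lemma \ref{lem:wave} used only the equation for $w$, so it still gives \eqref{eq:w1} and \eqref{eq:w2} for $\del w$. By linearity they hold for $\psi=h+P^\alpha\del_\alpha w$. The proof of Lemma \ref{lem:KG} used only these bounds, \eqref{eq:init}, and the fact that $F$ is a constant quadratic form in $\psi$. It therefore applies with $F=\psi^2$ and $V=v-F$. The bootstrap closes as before, and we obtain a global solution of \eqref{eq:aux} with $|V|_3\lesssim\eps t^{-1}$.

Proposition \ref{prop:sharp} again gives \eqref{eq:final}. Combined with the bound on $h$, this yields $|\tw|+|\del\tw|\lesssim\eps s^{-1}$. Finally, $\tv=V+\tw^2$ and $s^2\geq t$, so $|\tv|+|\del\tv|\lesssim\eps t^{-1}$.
\end{proof}

\end{document}
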